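\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\title{Unavoidable Massey products on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

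\begin{document}

\begin{abstract}
Placini, Stelzig, and Zoller found simply connected projective threefolds with an $ABC$-Massey product that is nontrivial for general values of the moduli. We show that such products can be forced by topology. In every dimension $n\geq 3$, there is a simply connected projective manifold such that each compact K\"ahler manifold with the same integral cohomology ring carries a nontrivial $ABC$-Massey product. We also show that every complex threefold acquires such a product after blow-ups, and that a compact K\"ahler manifold has one unless its holomorphic forms are a free module over the exterior algebra on its holomorphic one-forms. This leads to a classification of the strongly formal compact complex surfaces.
\end{abstract}
\maketitle

\section{Introduction}

The real homotopy type of a compact K\"ahler manifold is determined by its cohomology ring \cite{DGMS}. Pluripotential homotopy theory \cite{StePHT} asks a finer question. It treats the differential forms as a commutative bigraded, bidifferential algebra (cbba), and inverts only those maps which are isomorphisms in Bott-Chern and Aeppli cohomology. A manifold whose forms are equivalent in this sense to a cbba with zero differentials is called strongly formal. The basic obstructions are the triple $ABC$-Massey products of \cite{AT}, which are all trivial on a strongly formal manifold \cite{MS}.

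Placini, Stelzig, and Zoller \cite{PSZ} showed that these products occur on K\"ahler manifolds. They found one on each compact K\"ahler manifold mapping onto a curve of genus at least two and, as their main result, on certain blow-ups of $\CP^3$. The two results differ in nature. The hypothesis of the first can be read off from the cohomology ring \cite{Cat}. In the second, the product is detected by the logarithm of the modulus of a cross ratio, and this number vanishes for some complex structures on the same smooth manifold.

In this paper we look for Massey products that no choice of K\"ahler structure can remove. We begin with irregular manifolds and write $q=h^{1,0}$.

\begin{thmintro}\label{Thm: free}
Let $X$ be a compact K\"ahler manifold on which all triple $ABC$-Massey products are trivial. Then $H^{\bullet,0}(X)$ is a free module over $\Lambda H^{1,0}(X)$. In particular, the Albanese map of $X$ is surjective and $(1+t)^q$ divides $\sum_p h^{p,0}t^p$, so that $\chi(\Oh_X)=0$ if $q>0$.
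\end{thmintro}

A manifold mapping onto a curve of genus at least two does not surject onto its Albanese torus, so this contains the first result of \cite{PSZ}. In dimension two there is no further obstruction.

\begin{thmintro}\label{Thm: surfaces}
For a compact K\"ahler surface $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is strongly formal.
\item All triple $ABC$-Massey products on $X$ are trivial.
\item Either $q=0$, or $\chi(\Oh_X)=0$ and the Albanese map is surjective.
\end{enumerate}
\end{thmintro}

Non-K\"ahler compact surfaces violate the $\del\delbar$-Lemma and hence are not strongly formal. Thus Theorem \ref{Thm: surfaces} settles the question for all compact complex surfaces, and shows that for them strong formality is a bimeromorphic invariant. In higher dimensions, it can always be destroyed by blowing up. This was shown in \cite{PSZ} from dimension four on, and we supply the remaining case.

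\begin{thmintro}\label{Thm: blowups}
Every complex threefold has an iterated blow-up, in five points and two smooth rational curves, which carries a nontrivial $ABC$-Massey product.
\end{thmintro}

Our main result removes the dependence on the complex structure in the simply connected case.

\begin{thmintro}\label{Thm: main}
For every $n\geq 3$ there is a simply connected projective manifold $X_n$ of dimension $n$ such that every compact K\"ahler manifold whose integral cohomology ring is isomorphic to that of $X_n$ carries a nontrivial triple $ABC$-Massey product. One may take for $X_3$ a blow-up of $\CP^3$ in points and smooth rational curves.
\end{thmintro}

In particular, no compact K\"ahler manifold homotopy equivalent to $X_n$ is strongly formal. The range of dimensions is optimal, since simply connected compact K\"ahler curves and surfaces are strongly formal. Along the way we obtain, for each $n\geq 3$, a simply connected projective $n$-fold none of whose bimeromorphic K\"ahler models is strongly formal, Corollary \ref{cor: bimeromorphic}.

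\subsection*{Related work}
Mart\'in-Merch\'an and Stelzig \cite{MMS} expressed $ABC$-Massey products of cycles by holomorphic linking numbers and gave simply connected Calabi-Yau examples. As in \cite{PSZ}, their product is shown to be nontrivial for general members of a family. Magalh\~aes \cite{Mag} related these products to an obstruction theory for mixed Hodge formality. In the positive direction, strong formality holds for compact K\"ahler manifolds of dimension at least two with the Hodge diamond of a complete intersection \cite{StePHT}, which covers the case $q=0$ of Theorem \ref{Thm: surfaces}. For toric and homogeneous manifolds see \cite{PSZ2}, and for hyperk\"ahler manifolds see \cite{Con}.

Our Lemmas \ref{lem: positivity} and \ref{lem: linking} adapt the two computations of \cite{PSZ}. The complexes behind Theorem \ref{Thm: free} are those of generic vanishing theory \cite{GL}, \cite{LP}. Lemma \ref{lem: extension} uses Poincar\'e duality to remove obstructions in high degrees, an idea which appears in \cite{FM} and, for cbbas, in \cite{StePHT} and \cite{Rub}. Restricting Mori contractions by means of the cubic form has precedents in \cite{CP} and \cite{CT}. The recovery of a Hodge structure from the ring in Section \ref{sec: higher} follows the method of Voisin \cite{Voi}, including Deligne's observation on irreducible components used there.

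\section{Preliminaries and notation}

\subsection{Forms and currents}
Manifolds are connected. We write $A(X)$ and $\cD(X)$ for the bicomplexes of complex-valued forms and currents, and we omit wedge signs. The Bott-Chern and Aeppli cohomologies are
\[
H_{BC}=(\ker\del\cap\ker\delbar)/\operatorname{im}\del\delbar,\qquad H_A=\ker\del\delbar/(\operatorname{im}\del+\operatorname{im}\delbar),
\]
and a quasi-isomorphism is a map inducing isomorphisms on both. The inclusion $A(X)\to\cD(X)$ and its compactly supported version are isomorphisms in $\del$- and $\delbar$-cohomology, and hence quasi-isomorphisms \cite{SteDC}. For compact K\"ahler $X$, we identify $H_{BC}$ and $H_A$ with the de Rham cohomology $H(X)$, and $H^{p,0}(X)$ with the space of holomorphic $p$-forms.

Let $D$ be a divisor with support $|D|$ and canonical section $s_D$. A Hermitian metric on $\Oh(D)$ gives a function $G_D=\frac1\pi\log\|s_D\|$ and a Chern form $\gamma_D$, related by the Lelong-Poincar\'e formula
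\[
i\del\delbar G_D=\delta_D-\gamma_D.
\]
The metric can be chosen so that $G_D$ and $\gamma_D$ are supported in a given neighborhood of $|D|$.

\subsection{Massey products}
We use the conventions of \cite{PSZ}. Let $\alpha,\beta,\gamma$ be $\del$- and $\delbar$-closed forms with $\alpha\beta=i\del\delbar x$ and $\beta\gamma=i\del\delbar y$. Then
\[
\langle\alpha,\beta,\gamma\rangle_{ABC}=[\alpha y-x\gamma]\in H_A(X)/([\alpha]H_A(X)+H_A(X)[\gamma])
\]
depends only on the three Bott-Chern classes. Call a $\del$- and $\delbar$-closed form $\varepsilon$ with compact support a \emph{test form} if $\alpha\varepsilon$ and $\gamma\varepsilon$ have compactly supported $\del\delbar$-primitives. Integration against a test form kills the denominator above. So, as in \cite{Tay} and \cite{PSZ}, the product is nontrivial once $\int_X(\alpha y-x\gamma)\varepsilon\neq0$.

\begin{lem}\label{lem: positivity}
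Let $Z$ be a compact complex $n$-fold and $\omega$ a closed semipositive $(1,1)$-form which is positive on a dense open set. If $y\in A^{p-1,0}(Z)$ and $\del\delbar y\neq0$, then $\int_Z y\,\overline{i\del\delbar y}\,\omega^{n-p}\neq 0$.
\end{lem}
\begin{proof}
By Stokes' theorem, the integral is a nonzero multiple of $\int_Z i^{p^2}\del y\,\overline{\del y}\,\omega^{n-p}$. Since $\del y$ is a nonzero form of type $(p,0)$, the integrand is nonnegative and somewhere positive.
\end{proof}

\subsection{Bicomplexes}\label{sec: bicomplexes}
This subsection is needed only for Theorem \ref{Thm: surfaces}. As in \cite{StePHT}, bicomplexes and cbbas are $\Z^2$-graded. We use the following facts from \cite{SteDC} and \cite[\S1]{StePHT}. A bicomplex is called contractible if it is a direct sum of squares, which is equivalent to $H_A=0$ and to $H_{BC}=0$. Contractible bicomplexes are both injective and projective, and they stay contractible after tensoring with any bicomplex. A finite-dimensional bicomplex is a sum of squares and zigzags. Each zigzag lies in at most two adjacent total degrees and has $H_\del\oplus H_\delbar\neq0$.

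We call $B$ \emph{weighted} if it comes with a decomposition $B=\bigoplus_{w\geq0}B_w$ into finite-dimensional bicomplexes. We write $c(B)\geq d$ if $H_\del(B)$ and $H_\delbar(B)$ vanish in total degrees below $d$. Such bounds pass to summands and extensions, and they add under tensor products. By the above, a weighted $B$ with $c(B)\geq 6$ has $H_A^{2,2}(B)=0$.

Let $\Box$ be the square with corners from $(-1,-1)$ to $(0,0)$. Its top corner embeds $B$ in the contractible bicomplex $IB=B\otimes\Box$. We put $B[1]=IB/B$. If $c(B)\geq d$, then $c(B[1])\geq d-1$. For $k\geq1$, the spaces $H_\delbar$ and $H_\del$ of $\C[1]^{\otimes k}$ are lines in bidegrees $(0,-k)$ and $(-k,0)$. Up to squares, $\C[1]^{\otimes k}$ is therefore a single zigzag with these ends, whose arrows start in total degree $-k-1$. Hence
\begin{equation}\label{eq: shift}
H_A(\C[1]^{\otimes k})\text{ is concentrated in total degree }-k-1.
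\end{equation}

\section{Irregular manifolds}

Let $(X,\omega)$ be a compact K\"ahler $n$-fold. We equip $H^{p,0}(X)$ with the inner product $i^{p^2}\int_X\sigma\bar\sigma'\omega^{n-p}$.

\begin{lem}\label{lem: orthogonal}
Let $\tau\in H^{1,0}(X)$ and $\sigma\in H^{p,0}(X)$ with $p\geq 1$. If $\tau\sigma=0$ and $\sigma$ is orthogonal to $\tau H^{p-1,0}(X)$, then $[\sigma\bar\tau]=0$.
\end{lem}
\begin{proof}
The class $[\sigma\bar\tau\omega^{n-p}]\in H^{n,n-p+1}(X)$ pairs to zero with $H^{0,p-1}(X)$, so it vanishes. If $p=n$, we are done. Otherwise this says that $[\sigma\bar\tau]$ is primitive. Its Hodge-Riemann norm is a multiple of $\int_X\sigma\bar\tau\bar\sigma\tau\omega^{n-p-1}$, which is zero because $\tau\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: free}]
Suppose that for some $\tau\neq0$ in $H^{1,0}(X)$ the complex $(H^{\bullet,0}(X),\tau\wedge)$ is not exact in degree $p$. Then $p\geq1$, and there is a $\sigma\neq0$ as in Lemma \ref{lem: orthogonal}. Write $\sigma\bar\tau=i\del\delbar y$ with $y\in A^{p-1,0}(X)$. The form $\sigma\bar\tau$ is nonzero at every point where neither factor vanishes. The product $\langle\tau,\sigma,\bar\tau\rangle_{ABC}$ is represented by $\tau y$, and $\bar\sigma\omega^{n-p}$ is a test form for it. By Lemma \ref{lem: positivity},
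\[
\int_X\tau y\,\bar\sigma\omega^{n-p}=\pm\int_X y\,\overline{i\del\delbar y}\,\omega^{n-p}\neq0,
\]
contrary to our assumption.

So every nonzero $\tau$ acts exactly. A finite graded module over a complex exterior algebra with this property is free \cite[\S3]{AAH}. The element $1$ belongs to a homogeneous basis, so $\Lambda^qH^{1,0}(X)\to H^{q,0}(X)$ is injective. This means that the Albanese map has generic rank $q$. The remaining assertions follow by comparing Hilbert series.
\end{proof}

\section{Surfaces}

We first show that an approximate model of a surface can be completed to an exact one. Here $\Sym$ denotes the free graded-commutative algebra.

\begin{lem}\label{lem: extension}
Let $X$ be a compact K\"ahler surface and $M$ a cbba with a multiplicative weighting such that $M_0=\C$. Let $\varphi\colon M\to H(X)$ and $\psi\colon M\to A(X)$ be cbba maps with $\varphi(M_w)=H^w(X)$, and put $K=\ker\varphi$. Assume that $M=\cH\oplus K$ as weighted bicomplexes and that $[\psi(\eta)]=\varphi(\eta)$ for $\eta\in\cH$. Assume further:
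\begin{enumerate}
\item[(a)] $c(K)\geq4$.
\item[(b)] $\int_X\psi(k)=0$ for all $k\in K^{2,2}$ with $\del\delbar k=0$.
\end{enumerate}
Then $X$ is strongly formal.
\end{lem}

\begin{proof}
Put $M'=M\otimes_{\Sym K}\Sym(IK)$. Extend $\varphi$ by zero on $IK$ and let $K'$ be the new kernel. Word length in $IK$ filters $M'$ with quotients $M\otimes\Sym^s(K[1])$, and $c(K[1])\geq3$. The quotients of the induced filtration of $K'/IK$ are $(M/\C)\otimes K[1]$ and the terms with $s\geq2$. Hence $K'$ satisfies (a).

Next we extend $\psi$. By (b), there is a functional $g$ on $K^{3,3}$ with $\int_X\psi=g\circ\del\delbar$ on $K$. Extend $g$ linearly to $(K')^{3,3}$. Poincar\'e duality gives a splitting of bicomplexes $A(X)=\psi(\cH)\oplus Q$, where $Q$ is the orthogonal complement for the integration pairing. By the $\del\delbar$-Lemma, $Q$ is contractible. So the $Q$-component of $\psi|_K$ extends to $IK$. We extend the other component by requiring
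\[
\int_X\psi(\eta)\psi(z)=g(\del\delbar(\eta z))\qquad\text{for all }\eta\in\cH,\ z\in IK.
\]
This is a map of bicomplexes, and it agrees with the given one on $K$ because $K$ is an ideal. We obtain a cbba map $\psi\colon M'\to A(X)$ such that $\int_X\psi=g\circ\del\delbar$ on $L=K+\cH\cdot IK$.

The filtration quotients of $K'/L$ are $K\otimes K[1]$ and the terms with $s\geq2$. So $c(K'/L)\geq6$ and $H_A^{2,2}(K'/L)=0$. Hence $H_A^{2,2}(L)\to H_A^{2,2}(K')$ is onto, and $K'$ satisfies (b).

Now iterate, and let $M^\infty=\cH\oplus K^\infty$ be the union. Each inclusion $K\subset K'$ factors through a contractible bicomplex, so $K^\infty$ is contractible. Thus both maps $H(X)\leftarrow M^\infty\to A(X)$ are quasi-isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: surfaces}]
By \cite{MS} and Theorem \ref{Thm: free}, it remains to show that (3) implies (1). For $q=0$ this is known, and it also follows from Lemma \ref{lem: extension} with $M=\Sym H^2(X)$. Otherwise $(q,p_g)$ is $(1,0)$ or $(2,1)$.

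Let $X\to X_0$ be the map to a minimal model and let $D_1,\dots,D_r$ be the rational curves it contracts. Either $X_0$ is ruled over an elliptic curve, or $c_1^2(X_0)$ and $c_2(X_0)$ are nonnegative \cite{BHPV}. Since $\chi(\Oh)=0$, we get $c_2(X_0)=0$ in both cases, that is, $b_2(X_0)=4q-2$. Put $W=H^1(X)$ and let $\Lambda=\Sym W$ be its exterior algebra. It injects into $H(X_0)$, since the Albanese map is onto. Counting dimensions and using hard Lefschetz, we find
\[
H(X)=\Lambda\oplus\Lambda h\oplus\bigoplus_j\C[D_j].
\]
Here $h$ is a K\"ahler class of $X_0$ if $q=1$. If $q=2$, all terms involving $h$ are to be omitted.

Consider the $\Lambda$-algebra $R=\Sym(IW)$. Its augmentation ideal $R^+$ is contractible. Define
\[
N=\Lambda h\oplus\bigoplus_jRe_j,\qquad M=\Sym_\Lambda N,\qquad \cH=\Lambda\oplus\Lambda h\oplus\bigoplus_j\C e_j.
\]
Here $IW$ has weight $1$, and $h$ and the $e_j$ are closed symbols of bidegree $(1,1)$ and weight $2$. Let $\Lambda$ act on forms and currents through the holomorphic and antiholomorphic one-forms. These restrict to zero on $D_j$. So the augmentation of $R$ defines a $\Lambda$-linear map $Re_j\to\cD(X)$ with $e_j\mapsto\delta_{D_j}$. Passing to cohomology classes defines $\varphi\colon M\to H(X)$.

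To define $\psi$, we send $h$ to a representative and replace the maps $Re_j\to\cD(X)$ by maps to $A(X)$, as follows. Let $\Box'\to\C$ be the projection of the square with bottom corner $(0,0)$, and consider the $\Lambda$-linear surjection
\[
P=A(X)\oplus(\cD(X)\otimes\Box')\longrightarrow\cD(X).
\]
Its kernel is isomorphic to that of $\cD(X)\otimes\Box'\to\cD(X)/A(X)$, a surjection of contractible bicomplexes, and so is contractible. Thus lifts to $P$ extend along inclusions of bicomplexes. The module $R$ is built from $\Lambda$ by successive pushouts along the inclusions
\[
\Lambda\otimes(W\cdot\Sym^{k-1}IW)\subset\Lambda\otimes\Sym^kIW,\qquad k\geq1.
\]
Hence $Re_j\to\cD(X)$ has a $\Lambda$-linear lift to $P$, which we project to $A(X)$. Closed elements of a contractible bicomplex are $\del\delbar$-exact, so the image of $e_j$ represents $[D_j]$. This defines $\psi$.

We check (a) and (b). As a bicomplex,
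\[
K\cong M/\cH\cong\bigoplus_jR^+e_j\oplus\bigoplus_{m\geq2}\Sym_\Lambda^mN.
\]
Put $\Gamma=\Sym(W[1])$. Since $IW$ is injective, the $l$-th tensor power of $R$ over $\Lambda$ is $R\otimes\Gamma^{\otimes(l-1)}$. So, up to squares, $\Sym^m_\Lambda N$ is a summand of a sum of copies of $\Lambda$ and of tensor powers of $\Gamma$, shifted by $(m,m)$. Since $c(\Gamma)\geq0$, this gives (a). By \eqref{eq: shift}, the Aeppli cohomology of a tensor power of $\Gamma$ consists of the constants and a part in total degree $-1$. Therefore $H_A^{2,2}(M)$ is spanned by $\cH^{2,2}$ and by the products of two of the symbols $h,e_j$. On these elements $\int_X\psi=\int_X\varphi$, which gives (b).
\end{proof}

\section{Blow-ups of threefolds}

Let $g$ be a rational function on $\CP^1$ and $\Delta=\sum m_PP$ a divisor of degree zero disjoint from $\operatorname{div}g$. We write $g(\Delta)=\prod g(P)^{m_P}$. The next lemma is a version of the computation in \cite[\S4]{PSZ}; compare also \cite{MMS}.

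\begin{lem}\label{lem: linking}
Let $X$ be a complex threefold and $U=\sum u_kE_k$ a finite sum of smooth compact surfaces in $X$, each with a $\CP^1$-bundle structure $p_k\colon E_k\to\CP^1$ with fibre $F_k$. Let $D,D'$ be divisors with disjoint compact supports which contain no $E_k$. Assume that
\[
D|_{E_k}=p_k^*\operatorname{div}g_k,\qquad D'|_{E_k}=p_k^*\Delta_k,\qquad\deg\Delta_k=0.
\]
Let $W$ be a divisor with $[W][U]=0$ in Bott-Chern cohomology and $[W][D']=0$ in Bott-Chern cohomology with compact supports. Then $\langle [W],[U],[D]\rangle_{ABC}$ is defined, and it is nontrivial if
\[
\sum_ku_k\,(W\cdot F_k)\log|g_k(\Delta_k)|\neq0.
\]
\end{lem}

\begin{proof}
Choose metrics for which $G_D$ and $G_{D'}$ have disjoint compact supports. The function $\phi_k=\frac1\pi\log|p_k^*g_k|-G_D$ is smooth on $E_k$ and satisfies $i\del\delbar\phi_k=\gamma_D|_{E_k}$. So the current $T=\sum u_k\phi_k\delta_{E_k}-G_U\gamma_D$ satisfies $i\del\delbar T=\gamma_U\gamma_D$. In particular, the product is defined.

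Choose smooth $i\del\delbar$-primitives $x,y,z$ of $\gamma_W\gamma_U$, $\gamma_U\gamma_D$, $\gamma_W\gamma_{D'}$, with $z$ compactly supported. Then $\gamma_{D'}$ is a test form. Using $\gamma_D\gamma_{D'}=0$ in the first and last steps, we obtain
\[
\int_X(\gamma_Wy-x\gamma_D)\gamma_{D'}=\int_Xy\,i\del\delbar z=\int_X\gamma_U\gamma_Dz=T(\gamma_W\gamma_{D'})=\sum_ku_k\int_{E_k}\phi_k\gamma_W\gamma_{D'}.
\]
Near the support of $G_{D'}$, the function $\phi_k$ equals $\frac1\pi\log|p_k^*g_k|$ and is pluriharmonic. By Lelong-Poincar\'e on $E_k$, we may thus replace $\gamma_{D'}$ by integration over $p_k^*\Delta_k$. The $k$-th integral becomes $\frac1\pi(W\cdot F_k)\log|g_k(\Delta_k)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: blowups}]
Blow up a point and let $\Pi$ be the exceptional plane. Choose $P_1,\dots,P_4\in\Pi$ in general position. Their cross ratio on a smooth conic through them is a nonconstant holomorphic function of the conic. Choose two such conics $C_1,C_2$ on which it has different moduli. Blow up the four points, and then the strict transforms of the conics, which are disjoint. Let $\Pi^*$, $B_j$, $E_k$ be the total transforms of $\Pi$ and of the exceptional divisors over $P_j$ and $C_k$. Put
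\[
U=E_1-E_2,\quad W=3\Pi^*-E_1-E_2,\quad D=B_1-B_2,\quad D'=B_3-B_4.
\]
The strict transform of $\Pi$ is $\widetilde\Pi=\Pi^*-\sum B_j-E_1-E_2$. The divisor $W-\widetilde\Pi=2\Pi^*+\sum B_j$ is the pullback of a divisor of degree $-4+4=0$ on the strict transform of $C_k$, so its line bundle is trivial on $E_k$. Hence $[W][U]$ is the class of $\widetilde\Pi\cap E_1-\widetilde\Pi\cap E_2$. This is a difference of two fibres of the conic bundle $\widetilde\Pi\to\CP^1$.

Likewise $\Oh(\Pi^*)$ is trivial on $B_j$, so $[W][B_j]=-[E_1\cap B_j]-[E_2\cap B_j]$, and $E_k\cap B_j$ is a fibre of $E_k$. By Lelong-Poincar\'e on $\widetilde\Pi$, $E_1$ and $E_2$, both $[W][U]$ and $[W][D']$ vanish with compact supports. Finally $W\cdot F_k=1$, and $g_k(\Delta_k)$ is the cross ratio on $C_k$. So Lemma \ref{lem: linking} applies.
\end{proof}

\section{A simply-connected threefold}

We now choose a blow-up of $\CP^3$ with two properties. Its cubic form allows only the expected Mori contractions, and it has too many Massey products for all of them to vanish at once.

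Let $J=\{1,\dots,39\}$, let $\cI$ be the set of all $I\subset J$ with $|J\setminus I|\leq4$, and put $d_I=4|I|+2$. Blow up general points $P_j\in\CP^3$, $j\in J$. In the resulting threefold, choose pairwise disjoint smooth rational curves $C_I$, $I\in\cI$, of degree $d_I$, such that the intersection number of $C_I$ with the exceptional plane over $P_j$ is $2$ for $j\in I$ and $0$ otherwise.

Such curves exist. Indeed, attach to a general line two lines through each $P_j$, $j\in I$, and $d_I-2|I|-1$ further general lines. The strict transform is a tree of free rational curves, one of which is very free. It therefore deforms to a very free rational curve. A general such deformation is embedded and misses the curves already chosen \cite[II.3.7, II.3.14, II.7.6]{Kol}. Let $X_3$ be the blow-up along all the $C_I$. It is simply connected and projective, and $b_3(X_3)=0$.

\begin{thm}\label{thm: threefold}
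Every compact K\"ahler manifold $X$ with $H^\bullet(X;\Z)\cong H^\bullet(X_3;\Z)$ as graded rings is projective and carries a nontrivial $ABC$-Massey product of three divisor classes.
\end{thm}

The lattice $H^2(X_3;\Z)$ has a basis consisting of the hyperplane class $e_0$ and the exceptional classes $e_j$, $f_I$ over $P_j$, $C_I$. For $y=\sum_{j\geq0} y_je_j+\sum z_If_I$, put
\[
c_I(y)=d_Iy_0+2\sum_{j\in I}y_j.
\]
The normal bundle of $C_I$ has degree $4d_I-4|I|-2=3d_I$. The blow-up formulae thus give
\[
y^3=\sum_jy_j^3-3\sum_Iz_I^2\,(c_I(y)+d_Iz_I).
\]
To $x=\sum x_je_j+\sum t_If_I$ we attach the quadratic form
\begin{equation}\label{eq: polar}
q_x(y)=xy^2=\sum_jx_jy_j^2-\sum_I\Big((c_I(x)+3d_It_I)z_I^2+2t_Iz_Ic_I(y)\Big).
\end{equation}
Call a sublattice \emph{admissible} if it is spanned by basis elements and if, whenever it contains $f_I$, it contains $e_0$ and all $e_j$ with $j\in I$. The formulae above hold on such a sublattice, with the sums restricted accordingly.

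\begin{lem}\label{lem: rank}
Let $x$ lie in the real span of an admissible lattice, and suppose $\rk q_x\leq2$ on this span. Then either $x$ is a multiple of some $f_I$, or all $t_I$ vanish and at most two of the numbers $x_j$, $c_I(x)$ are nonzero.
\end{lem}
\begin{proof}
If all $t_I$ vanish, then $q_x$ is diagonal and the claim is clear. Suppose $t_I\neq0$. Put $Q=\sum x_jy_j^2$ and $\mu=c_I(x)+3d_It_I$. On the span of $f_I$ and the $e_j$, we have $q_x=Q-2t_Iz_Ic_I-\mu z_I^2$. The rank bound implies that for some linear form $\ell$,
\[
Q=c_I\ell\quad\text{if }\mu=0,\qquad Q=-(t_I^2/\mu)\,c_I^2\pm\ell^2\quad\text{if }\mu\neq0.
\]
In either case, if $Q\neq0$, then $Q$ has rank at most two and $c_I$ vanishes on its radical. As $Q$ is diagonal, $c_I$ would then involve at most two coordinates. So $Q=0$, and $q_x=-\sum t_Iz_I(3d_Iz_I+2c_I)$. The $c_I$ are pairwise non-proportional, so two nonzero coefficients $t_I$ would give rank at least four.
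\end{proof}

Let $X$ be as in Theorem \ref{thm: threefold} and identify the two rings. After multiplying $H^{2m}$ by $(-1)^m$ if necessary, we may assume that the complex orientations agree.

\begin{lem}\label{lem: projective}
We have $h^{2,0}(X)=0$. In particular, $X$ is projective.
\end{lem}
\begin{proof}
The Hodge decomposition gives a circle action on $H^2(X;\R)$ which preserves the cubic form. In the full lattice, the second case of Lemma \ref{lem: rank} occurs only for $x=0$. So the circle permutes the lines $\R f_I$, and hence fixes each $f_I$. It then fixes both linear factors of $q_{f_I}=-z_I(3d_Iz_I+2c_I)$. The forms $z_I$ and $c_I$ span the dual of $H^2(X;\R)$, as one sees from $c_J$ and $c_J-c_{J\setminus\{j\}}=4y_0+2y_j$. So the action is trivial.
\end{proof}

We recall two results on a smooth projective threefold $Y$. If $K_Y$ is nef, then $\chi(\Oh_Y)\leq0$ by Miyaoka's inequality \cite{Miy}. If $K_Y$ is not nef and the Picard number is at least three, then by Mori \cite{Mori} there is an extremal contraction of one of the following types.
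\begin{enumerate}
\item[(i)] A conic bundle over a surface, whose Picard number is one less than that of $Y$.
\item[(ii)] The contraction to a point of a divisor $E$, all of whose curves are numerically proportional in $Y$. Here $E^3\in\{1,2,4\}$, and if $E^3=1$ the map is the blow-up of a point in a smooth projective threefold.
\item[(iii)] The blow-up of a smooth curve in a smooth projective threefold, with exceptional divisor $E$.
\end{enumerate}

\begin{lem}\label{lem: Mori}
Let $Y$ be a smooth projective threefold with $b_1=b_3=h^{2,0}=0$. Suppose that $H^2(Y;\Z)$, with its cubic form, is an admissible lattice of rank at least three. Then $Y$ is the blow-up of a smooth projective threefold $Y'$, either in a point with exceptional class some $e_j$, or in a smooth rational curve with exceptional class some $\pm f_I$. The lattice $H^2(Y';\Z)$ is spanned by the remaining basis elements and is admissible.
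\end{lem}

\begin{proof}
Since $\chi(\Oh_Y)=1$, there is a contraction as above. In case (i) the cubic form has a linear factor. This is impossible, since the lattice contains three of the $e_j$, and the cubic is irreducible on their span. In the other cases put $x=[E]$.

In case (ii), $q_x$ has rank one. By Lemma \ref{lem: rank}, $x=ae_j$ with $a\in\Z$, and $c_I(e_j)=0$ for all $f_I$ in the lattice. From $a^3\in\{1,2,4\}$ we get $a=1$. Then $H^2(Y';\Z)$ is the radical $\{y_j=0\}$ of $q_x$, which is admissible.

In case (iii), the centre is rational because $b_3=0$. Let $\lambda$ be the integral linear form given by the degree on a fibre of $E$. Then $\lambda(x)=-1$ and $\ker\lambda=H^2(Y';\Z)$. Moreover $q_x$ has rank two and is divisible by $\lambda$. Lemma \ref{lem: rank} leaves three possibilities.

First, $x=ae_j$ and $q_x=a(y_j^2-mz_I^2)$ with $m\in\{2,d_I\}$. Since $m\equiv2\bmod4$, this form has no rational linear factor, so this case does not occur.

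Second, $x=ae_j+be_k$ and $q_x=ay_j^2+by_k^2$ with $ab\neq0$. Write $\lambda=ry_j+sy_k$. Then $ar+bs=-1$ and $as^2+br^2=0$. So $(a,b)=\pm(r^2,-s^2)$, and $r^3-s^3=\mp1$ with $rs\neq0$. There are no such integers.

Third, $x$ is a multiple of $f_I$, so that $x=\pm f_I$. The primitive linear factors of $q_x$ are $\pm z_I$ and $\pm(\frac32d_Iz_I+c_I)$. The equation $\lambda(x)=-1$ forces $\lambda=\pm z_I$.
\end{proof}

Apply Lemma \ref{lem: Mori} repeatedly, starting from $X$, until the rank is two. This presents $X$ as an iterated blow-up. An admissible lattice of rank two contains no $f_I$. So the blow-ups are indexed by all $I\in\cI$ and by all but two of the $j\in J\cup\{0\}$. Let $J'\subset J$ be the set of nonzero indices $j$ that occur. Then $|J'|\geq37$.

For indices $\alpha,\beta$, write $\alpha\prec\beta$ if the blow-up $\alpha$ is performed first. By admissibility, $j\prec I$ whenever $j\in I\cup\{0\}$ occurs. Let $Z_\alpha\subset Y_\alpha$ be the centre of the blow-up $\alpha$, and let $D_\alpha$ be the total transform of its exceptional divisor at any later stage. Thus $[D_j]=e_j$ and $[D_I]=\pm f_I$. For $y\in H^2(Y_I)$ we have
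\begin{equation}\label{eq: degrees}
y\cdot Z_I=-f_I^2y=c_I(y).
\end{equation}
A priori some centres could be infinitely near to others. The next lemma controls this.

\begin{lem}\label{lem: centres}
If $\alpha\prec I$, then $Z_I\not\subset|D_\alpha|$. If $j\in J'$ and $0\neq\alpha\prec j$, then $Z_j\notin|D_\alpha|$.
\end{lem}
\begin{proof}
By \eqref{eq: degrees}, $D_\beta\cdot Z_I\geq0$ for all $\beta\prec I$. A curve contracted by a blow-down meets its exceptional divisor negatively. So the image of $Z_I$ at each earlier stage is a curve. If $Z_I\subset|D_\alpha|$, then $\alpha$ is therefore some $I'\in\cI$, and $Z_I$ maps onto $Z_{I'}$ with degree $m\geq1$. Hence $c_I=mc_{I'}$ on $H^2(Y_{I'})$. Evaluating on the $e_j$ with $j\in I'$ gives $m=1$ and $I'\subset I$. Evaluating on $e_0$ gives $|I|=|I'|$. So $I=I'$, a contradiction.

It follows that $Z_I$ is disjoint from $|D_\alpha|$ whenever $\alpha\prec I$ and $D_\alpha\cdot Z_I=0$. Now suppose $Z_j\in|D_\alpha|$, so that $|D_j|\subset|D_\alpha|$. Choose $I\ni j$ with $\alpha\notin I$ if $\alpha\in J'$, and with $I\neq\alpha$ if $\alpha\in\cI$. Then $Z_I$ meets $|D_j|$ but not $|D_\alpha|$, a contradiction.
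\end{proof}

Consequently, the following holds in $X$. The $D_j$ with $j\in J'$ have pairwise disjoint supports. The $D_I$ are pairwise disjoint $\CP^1$-bundles over $Z_I\cong\CP^1$. The restriction $D_j|_{D_I}$ is the pullback of an effective divisor of degree two on $Z_I$ if $j\in I$, and it is empty otherwise.

\begin{proof}[Proof of Theorem \ref{thm: threefold}]
For $j\in J'$, let $Q_j$ be a binary quadratic form defining the divisor cut out by $D_j$ on $Z_J$. Put $r_{jk}=|\operatorname{Res}(Q_j,Q_k)|^2$. This is a symmetric matrix with $r_{jj}=0$ and $r_{jk}>0$ for $j\neq k$.

Let $a,b,c,d\in J'$ be distinct, and set
\[
I_1=J,\quad I_2=J\setminus\{a,b\},\quad I_3=J\setminus\{c,d\},\quad I_4=J\setminus\{a,b,c,d\}.
\]
Take $D=D_a-D_b$ and $D'=D_c-D_d$. Choose $U=\sum\pm D_{I_k}$ and a divisor $W$ with
\[
[U]=f_{I_1}-f_{I_2}-f_{I_3}+f_{I_4},\qquad[W]=f_{I_1}+f_{I_2}+f_{I_3}+f_{I_4}-3e_0.
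\]
By \eqref{eq: polar}, we have $[W]f_{I_k}y=-c_{I_k}(y)$ for all $y\in H^2(X)$. Since $c_{I_1}-c_{I_2}-c_{I_3}+c_{I_4}=0$, this gives $[W][U]=0$. Similarly $[W][D']=0$, because each $c_{I_k}$ vanishes on $e_c-e_d$.

In the sum of Lemma \ref{lem: linking}, only $D_{I_1}$ contributes, since each of the other three surfaces misses $D$ or $D'$. On its fibres, $W$ has degree $\pm1$. Taking $g_1=Q_a/Q_b$, we find that the sum equals
\[
\pm\frac12\log\frac{r_{ac}\,r_{bd}}{r_{ad}\,r_{bc}}.
\]

Suppose that all these Massey products are trivial. Then $r_{ac}r_{bd}=r_{ad}r_{bc}$ for all distinct $a,b,c,d$. So $\rho_a=(r_{ab}r_{ac}/r_{bc})^{1/2}$ is independent of $b$ and $c$, and $r_{ab}=\rho_a\rho_b$ for $a\neq b$. After scaling its rows and columns, $(r_{jk})$ has zeros on the diagonal and ones elsewhere. It is therefore invertible, of rank at least $37$.

On the other hand, the resultant is a quadratic form in the three coefficients of its first argument. So the matrix $(\operatorname{Res}(Q_j,Q_k))$ has rank at most $6$. Its entrywise product with its conjugate is $(r_{jk})$, which thus has rank at most $36$. This is a contradiction.
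\end{proof}

\section{Higher dimensions}\label{sec: higher}

In higher dimensions we replace Mori theory by holomorphic forms. The starting point is that the one-forms used in Theorem \ref{Thm: free} need only exist on a branched cover.

\begin{prop}\label{prop: descent}
Let $\pi\colon Z\to X$ be a surjective holomorphic map of compact K\"ahler $n$-folds. Let $\tau,\tau',\theta_1,\theta_2\in H^{1,0}(Z)$ be such that $\tau,\tau'$ are linearly independent, $\tau\tau'=0$, and $\tau\theta_1\theta_2\neq0$. Suppose that $\tau\theta_j=\pi^*a_j$ and $\tau'\theta_j=\pi^*b_j$ with $a_j,b_j\in H^{2,0}(X)$. Then $X$ carries a nontrivial $ABC$-Massey product.
\end{prop}

\begin{proof}
Subtracting a multiple of $\tau$ from $\tau'$, we may assume that the two are orthogonal. By Lemma \ref{lem: orthogonal}, $\tau\bar\tau'=i\del\delbar u$ for a function $u$. Then $\pi^*(a_j\bar b_j)=-i\del\delbar(u\theta_j\bar\theta_j)$. Since $\pi^*$ is injective on forms and on cohomology, we get $[a_j\bar b_j]=0$ and $a_jb_k=0$.

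Write $a_1\bar b_1=i\del\delbar y$, and let $\omega$ be a K\"ahler form on $X$. Then $\langle b_2,a_1,\bar b_1\rangle_{ABC}$ is represented by $b_2y$, and $\bar a_2\omega^{n-3}$ is a test form. We compute the pairing on $Z$. As $b_2\bar a_2$ is $\del\delbar$-exact, we may replace $\pi^*y$ by $-u\theta_1\bar\theta_1$ there. With $y'=u\theta_1\theta_2$, we obtain
\[
\deg\pi\int_Xb_2y\,\bar a_2\omega^{n-3}=\pm\int_Zy'\,\overline{i\del\delbar y'}\,\pi^*\omega^{n-3}.
\]
Since $i\del\delbar y'=\tau\bar\tau'\theta_1\theta_2\neq0$, this is nonzero by Lemma \ref{lem: positivity}.
\end{proof}

For $n\geq3$, let $C$ be a hyperelliptic curve of genus three and $T$ a product of $n-1$ elliptic curves. Let $\iota$ act on $C\times T$ by the hyperelliptic involution and by $-1$. Blow up its finitely many fixed points and divide by $\iota$. The result is a projective manifold $K_n$.

The quotient map is a double cover with nonempty branch locus, so it is onto on fundamental groups. The group $\pi_1(C\times T)$ is generated by loops in the $n$ coordinate curves through a fixed point, and these curves have rational images in $K_n$. Hence $K_n$ is simply connected.

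\begin{cor}\label{cor: bimeromorphic}
For $n\geq3$, every compact K\"ahler manifold $X$ bimeromorphic to $K_n$ carries a nontrivial $ABC$-Massey product.
\end{cor}
\begin{proof}
The holomorphic two-forms on $C\times T$ are $\iota$-invariant. They descend to $K_n$, and hence to $X$. Apply Proposition \ref{prop: descent} to a resolution of $C\times T\dashrightarrow X$, with $\tau,\tau'$ coming from $C$ and $\theta_1,\theta_2$ from $T$.
\end{proof}

Together with Theorem \ref{thm: threefold}, the following proves Theorem \ref{Thm: main}, with $X_n=K_n$ for $n\geq4$.

\begin{thm}\label{thm: higher}
For $n\geq4$, every compact K\"ahler manifold $X$ with $H^\bullet(X;\R)\cong H^\bullet(K_n;\R)$ as graded algebras carries a nontrivial $ABC$-Massey product.
\end{thm}

We first find holomorphic two-forms on $X$, and then factor them on a double cover.

\begin{lem}\label{lem: two-forms}
On such an $X$ there are holomorphic two-forms $a_j$, $b_j$ and $s_{jk}=-s_{kj}$, with indices in $\{1,2,3\}$, such that
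\[
a_ja_k=a_jb_k=b_jb_k=a_js_{jk}=b_js_{jk}=s_{jk}s_{lm}=0,
\]
\[
a_1s_{23}=a_2s_{31}=a_3s_{12}=:\Omega,\qquad b_1s_{23}=b_2s_{31}=b_3s_{12}=:\Omega',
\]
and $\Omega,\Omega'$ are linearly independent.
\end{lem}

\begin{proof}
Put $V=H^1(C;\R)$ and $U=H^1(T;\R)$, and let $\eta$ generate $H^2(C;\R)$. We have $\dim V=6$ and $\dim U\geq6$. The ring $H^\bullet(X;\R)$ contains the even cohomology of $C\times T$, and in particular the subspaces
\[
N=\R\eta\oplus(V\otimes U)\subset S=N\oplus\Lambda^2U.
\]
The space $H^2(X;\R)$ is spanned by $S$ and the exceptional classes. The latter annihilate $S$ and each other, and their squares are independent modulo $H^4(C\times T)$. So the cone $\cZ=\{x\in H^2(X;\C):x^2=0\}$ lies in $S_\C$, which it spans. Let $\delta$ be the real derivation acting by $i(p-q)$ on $H^{p,q}(X)$. Its flow preserves $\cZ$ and each irreducible component of $\cZ$.

\emph{Invariant subspaces.} Write $x=c\eta+m+s$ according to the three summands of $S$. The equation $x^2=0$ reads $s^2=ms=m^2+2c\eta s=0$. Its solutions with $s\neq0$ are the products $(\theta+v)(\theta'+v')$ with $v,v'\in V_\C$ and independent $\theta,\theta'\in U_\C$. Their closure is an irreducible component $\cZ_1$, on which the tensor $m$ has rank at most two. The set $\cZ\setminus\cZ_1$ lies in $N_\C$. It contains all $c\eta+m$ where $m\in L\otimes U_\C$ has rank three and $L\subset V_\C$ is Lagrangian. So it spans $N_\C$.

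Thus $\delta$ preserves $S$ and $N$, and also $\R\eta=\{x\in N:xN=0\}$. It therefore acts compatibly on the three terms of the product
\[
N/\R\eta\times S/N\to NS/\eta S,\qquad\text{which is}\qquad(V\otimes U)\times\Lambda^2U\to V\otimes\Lambda^3U.
\]

\emph{The action on the quotients.} On $\Lambda^2U_\C$, the flow preserves the image of $\cZ$, which is the cone of decomposable elements. The identity component of the linear stabilizer of this cone is the image of $GL(U_\C)$ \cite{Chow}. So $\delta$ is induced there by an endomorphism $\delta_U$. It is unique, and hence real and semisimple.

For independent $\theta,\theta'\in U$, the annihilator of $\theta\theta'$ in $V\otimes U$ is $V\otimes\langle\theta,\theta'\rangle$. By the Leibniz rule, $\delta-1\otimes\delta_U$ preserves all these subspaces, and hence all $V\otimes\theta$. So on $V\otimes U$ we have $\delta=\delta_V\otimes1+1\otimes\delta_U$, with $\delta_V$ real and semisimple.

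\emph{The eigenvalues.} Let $iw_k$ be the eigenvalues of $\delta_U$, listed with multiplicity. The list is symmetric under a change of sign, and $w_k+w_l\in\{0,\pm2\}$ for $k\neq l$. So the $w_k$ are integers of the same parity.

Suppose they are even. Then at most two are nonzero, so $\delta_U\theta=0$ for some real $\theta\neq0$. Then $\R\eta\oplus V\theta$ is a Hodge substructure of $H^2(X;\R)$ of dimension seven on which the cup product vanishes. By the Hodge-Riemann relations, such a substructure is of type $(1,1)$ and has dimension at most one, a contradiction.

So the $w_k$ are odd. At least three are positive, which forces all of them to be $\pm1$. The eigenvalues of $\delta_V$ are then $\pm i$ as well. In the $i$-eigenspace of $\delta_U$, choose independent $\theta_1,\theta_2,\theta_3$. The $i$-eigenspace of $\delta_V$ has dimension three, so it contains independent $\tau,\tau'$ with $\tau\tau'=0$.

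Let $a_j,b_j,s_{jk}$ be the $(2,0)$-components of the classes $\tau\theta_j,\tau'\theta_j,\theta_j\theta_k$. The relations hold because the projection $H(X)\to H^{\bullet,0}(X)$ is multiplicative. The images of $\tau\theta_1\theta_2\theta_3$ and $\tau'\theta_1\theta_2\theta_3$ in the Hodge structure $NS/\eta S$ are independent and of type $(4,0)$. Hence $\Omega$ and $\Omega'$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: higher}]
Take the forms of Lemma \ref{lem: two-forms}. They have square zero, so at each point they are decomposable and, if nonzero, define planes in the cotangent space.

\emph{Pointwise factorization.} At a point where $\Omega\neq0$, the form $\Omega$ defines a four-dimensional space $F$ of covectors. The $a_j$ and $s_{23},s_{31},s_{12}$ form a basis of $\Lambda^2F$. The plane of $b_1$, if $b_1\neq0$, meets the planes of $a_2$ and $s_{31}$, which are complementary in $F$. So $b_1\in\Lambda^2F$, and likewise for $b_2$ and $b_3$. The relations now give $b_j=fa_j$, where $\Omega'=f\Omega$. The function $f$ is meromorphic on $X$ and nonconstant. Since holomorphic forms on $X$ are closed, $df\,a_j=0$.

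Let $X^\circ$ be the Zariski open set where $\Omega\neq0$ and $df\neq0$. There the $a_j$ span $df\wedge F$. The $s_{jk}$ span a complementary space consisting of decomposable elements. It cannot have the form $v\wedge F$, since two spaces of that form meet. So it is $\Lambda^2F'$ for a hyperplane $F'\subset F$ not containing $df$. Hence $s_{jk}=\theta_j\theta_k$ for a basis $\theta_1,\theta_2,\theta_3$ of $F'$, which is unique up to a common sign. The relations then give $a_j=\tau\theta_j$ for a single multiple $\tau$ of $df$. Thus $\tau$ and the $\theta_j$ are holomorphic one-forms on a connected unramified cover $Z^\circ\to X^\circ$ of degree at most two.

\emph{The factors are closed.} Write $\theta_0=\tau$. The four forms $\theta_j$ are pointwise independent and satisfy $d\theta_j\,\theta_k=\theta_j\,d\theta_k$. So the three-form $\theta_jd\theta_j$ is annihilated by four independent one-forms, and it vanishes. Thus locally $d\theta_j=\beta_j\theta_j$, and $(\beta_j+\beta_k)\theta_j\theta_k=0$.

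Complete the $\theta_j$ to a coframe, and let $\beta_j^l$ be the coefficients of $\beta_j$. Given $l\neq j$, choose distinct $k,k'\in\{0,1,2,3\}\setminus\{j,l\}$. Any two of $\beta_j^l,\beta_k^l,\beta_{k'}^l$ sum to zero, so $\beta_j^l=0$. Hence $d\theta_j=0$. The form $\tau'=f\tau$ is closed as well.

\emph{Passing to a compact cover.} The cover $Z^\circ$ extends to a finite normal cover of $X$ \cite{GR}, which is a K\"ahler space \cite{Var}. Resolving it, we obtain a compact K\"ahler manifold $\pi\colon Z\to X$ in which $Z^\circ$ is the complement of a normal crossing divisor. We use Deligne's bigrading $I^{p,q}$ of the mixed Hodge structure on $H^\bullet(Z^\circ;\C)$, see \cite[Ch.~3, 4]{PS}. It is compatible with cup products, and $H^1(Z^\circ)=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}$. For $p=1,2$, restriction identifies $H^{p,0}(Z)$ with $I^{p,0}\subset H^p(Z^\circ)$.

Let $\hat\tau,\hat\tau',\hat\theta_j\in H^{1,0}(Z)$ be the $(1,0)$-components of the classes of $\tau,\tau',\theta_j$. Taking $(2,0)$-components of products gives
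\[
\pi^*a_j=\hat\tau\hat\theta_j,\qquad\pi^*b_j=\hat\tau'\hat\theta_j,\qquad\pi^*s_{jk}=\hat\theta_j\hat\theta_k.
\]
In particular $\hat\tau\hat\theta_1\hat\theta_2\hat\theta_3=\pi^*\Omega\neq0$. From $(\hat\tau'-f\hat\tau)\hat\theta_j=0$ for all $j$, we get $\hat\tau'=f\hat\tau$. So $\hat\tau$ and $\hat\tau'$ are linearly independent with product zero, and Proposition \ref{prop: descent} applies.
\end{proof}

\begin{rem}
For $n\geq4$ only the real cohomology ring was used. For $n=3$, integrality enters through Lemma \ref{lem: Mori}, and we do not know a simply connected example for which the real ring suffices. We have made no attempt to minimize $b_2(X_3)$.
\end{rem}

\end{document}
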